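\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tq}{\mathcal{T}_q}
\newcommand{\wL}{\widetilde{L}}
\newcommand{\dv}{\operatorname{div}}

\title{The Sharp Regularity Range for Global Well-posedness of the Two-fluid Euler-Maxwell Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the damped two-fluid Euler-Maxwell equations near a constant equilibrium in dimension $N=2,3$, with the fluid in $B^s_{2,1}$ and the electromagnetic field in $B^\sigma_{2,1}$. We determine all pairs $(s,\sigma)$ with $s>0$ for which the problem is well posed. If neither sound speed equals the speed of light, they are given by $s\ge1+N/2$ and $|s-\sigma|\le1$. Otherwise they are given by $s=\sigma\ge1+N/2$. In this range small solutions are global, and outside it norm inflation occurs. In the non-resonant case on $\R^N$, the field has to be small only in $\dot B^{N/2}_{2,1}$. This is one derivative below the theorem of Xu, Xiong and Kawashima, and it allows infinite energy.
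\end{abstract}

\noindent\textbf{Keywords.} two-fluid Euler-Maxwell equations, Besov spaces, normal form, norm inflation

\smallskip
\noindent\textbf{AMS subject classification:} 35L45, 35Q35, 35Q61, 35B30

\section{Introduction}

A plasma of electrons and ions can be modelled by two charged compressible gases. Each gas feels the Lorentz force and loses momentum by friction, and together they drive the electromagnetic field. With the relaxation times, the Debye length and the speed of light normalized to one, the equations are
\begin{equation}\label{EM}
\left\{\begin{aligned}
&\partial_tn_\pm+\dv(n_\pm u_\pm)=0,\\
&\partial_tu_\pm+u_\pm\cdot\nabla u_\pm+n_\pm^{-1}\nabla p_\pm(n_\pm)=\mp(E+u_\pm\times B)-u_\pm,\\
&\partial_tE-\nabla\times B=n_+u_+-n_-u_-,\qquad \partial_tB+\nabla\times E=0,\\
&\dv E=n_--n_+,\qquad \dv B=0.
\end{aligned}\right.
\end{equation}
Here $x\in\Omega$, where $\Omega=\R^N$ or $\T^N=(\R/2\pi\mathbb Z)^N$ and $N=2,3$. The densities $n_\pm$ are positive. The velocities $u_\pm$ and the fields $E,B$ take values in $\R^3$, and $\partial_3=0$ if $N=2$. The pressures $p_\pm$ are smooth with $p_\pm'>0$. We fix $\bar B\in\R^3$ and write
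\[
a_\pm=n_\pm-1,\quad H=B-\bar B,\quad U=(a_+,u_+,a_-,u_-),\quad F=(E,H),\quad W=(U,F).
\]
The initial data $W_0=(U_0,F_0)$ are always assumed to satisfy
\begin{equation}\label{comp}
\dv E_0=a_{-0}-a_{+0},\qquad \dv H_0=0.
\end{equation}

Small global solutions of \eqref{EM} in high-order Sobolev spaces were constructed by Duan, Liu and Zhu \cite{DLZ} and by Peng \cite{P}. The dissipation of the field degenerates at high frequencies, as Ueda, Wang and Kawashima \cite{UWK} showed for the one-fluid model. Xu, Xiong and Kawashima \cite[Theorem 1.2]{XXK} proved global well-posedness of \eqref{EM} when all of $W_0$ is small in $B^{s_c}_{2,1}$, where
\[
s_c=1+N/2.
\]
Later work relaxed the assumptions for decay \cite{XK} and the assumptions at low frequencies. For the one-fluid model in $\R^3$, Crin-Barat, Peng, Shou and Xu \cite{CPSX} require smallness in $\dot B^{1/2}_{2,1}\cap\dot B^{5/2}_{2,1}$, and their bounds are uniform in the relaxation time. For the damped Euler equations and related systems without a field, Crin-Barat and Danchin \cite{CD} reached the low-frequency index $N/2$. To our knowledge, all well-posedness results for \eqref{EM} give the fluid and the field the same regularity, which is at least $s_c$.

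In this paper we let the two regularities differ and find the exact range. The range depends on the sound speeds $c_\pm=\sqrt{p_\pm'(1)}$ through the number
\[
\kappa=\begin{cases}1&\text{if }c_+\neq1\text{ and }c_-\ne1,\\ 0&\text{otherwise.}\end{cases}
\]
The physical case $c_\pm<1$ has $\kappa=1$. For $p_\pm(n)=n^\gamma$ we have $\kappa=1$ unless $\gamma=1$.

When $\kappa=1$, light waves do not resonate with the waves of the fluid, and a normal form gains one derivative in the coupling. Normal forms of this type go back to Shatah \cite{S}. A gain from distinct speeds is familiar for the Vlasov-Maxwell system \cite{GS,BGP}, and Houamed \cite{H} recently used one in the local theory of the incompressible Euler-Maxwell system with Ohm's law.

The main obstacle here is the long-time behavior. If the field has only $s_c-1$ derivatives, the dissipation no longer bounds $\nabla u_\pm$ in $L^2_t(L^\infty)$, and that bound is what closes the estimates in \cite{XXK}. We therefore use two levels of regularity. At the lower level we prove a dissipative estimate for the whole system, in which $\nabla U$ has to be small only in $L^\infty_{t,x}$. At the upper level we estimate the fluid alone in $L^\infty_t$, combining the normal form with the damping.

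To state the results, set $X^{s,\sigma}=B^s_{2,1}(\Omega)\times B^\sigma_{2,1}(\Omega)$. The symbol $\B^t$ stands either for $B^t_{2,1}(\Omega)$ or, when $\Omega=\R^N$, for the hybrid space $\dot\B^t$ of Section \ref{sec2}. For $t\ge N/2$ the latter is $\dot B^{N/2}_{2,1}\cap\dot B^t_{2,1}$, and it contains $B^t_{2,1}$. The size of the data is measured by
\[
\mathcal E_0=\|W_0\|_{\dot\B^{s_c}\times\dot\B^{s_c-\kappa}}\ \text{ on }\R^N,\qquad
\mathcal E_0=\|W_0\|_{X^{s_c,s_c-\kappa}}\ \text{ on }\T^N .
\]

\begin{thm}\label{T1}
Let $s\ge s_c$, $|s-\sigma|\le\kappa$ and $\tau=\min(s,\sigma)$. There are $\delta_0,C_0>0$, depending only on $N,p_\pm,\bar B$ and $s$, with the following property. If $W_0\in\B^s\times\B^\sigma$ satisfies \eqref{comp} and $\mathcal E_0\le\delta_0$, then \eqref{EM} has a unique global solution
\[
W\in\mathcal C([0,\infty);\B^s\times\B^\sigma),\qquad U\in\mathcal C^1([0,\infty)\times\Omega),\qquad n_\pm\ge3/4.
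\]
Moreover:
\begin{itemize}
\item[(i)] the solution satisfies
\begin{multline*}
\|U\|_{\wL^\infty(\B^s)}+\|F\|_{\wL^\infty(\B^\tau)}+\|(n_+-n_-,u_\pm)\|_{\wL^2(\B^\tau)}\\
+\|(\nabla n_\pm,E)\|_{\wL^2(\B^{\tau-1})}+\|\nabla B\|_{\wL^2(\B^{\tau-2})}\le C_0\|W_0\|_{\B^s\times\B^\tau};
\end{multline*}
\item[(ii)] if $\sigma>s$, then $\|F\|_{\wL^\infty_T(\B^\sigma)}\le C_0(1+T)\|W_0\|_{\B^s\times\B^\sigma}$ for all $T>0$;
\item[(iii)] on such data, $W_0\mapsto W$ is continuous from $X^{s,\sigma}$ to $\mathcal C([0,T];X^{s,\sigma})$ for all $T>0$.
\end{itemize}
\end{thm}

\begin{rem}
The case $s=\sigma=s_c$, $\B^t=B^t_{2,1}$ gives the solution and the energy inequality of \cite{XXK} under a weaker hypothesis. (On $\T^N$, their bound for $n_\pm-1$ follows from (i) and Poincar\'e's inequality.) The main new case is $\kappa=1$, $(s,\sigma)=(s_c,s_c-1)$, where on $\R^N$
\[
\mathcal E_0\approx\|(a_{\pm0},u_{\pm0},\nabla a_{\pm0},\nabla u_{\pm0},E_0,H_0)\|_{\dot B^{N/2}_{2,1}} .
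\]
For example, if $v\in\mathcal C_c^\infty$ is divergence free, the field $H_0=\varepsilon v(\lambda x)$ is admissible for one fixed $\varepsilon>0$ and all $\lambda>0$. Its gradient is unbounded as $\lambda\to\infty$, and its energy is unbounded as $\lambda\to0$.
\end{rem}

\begin{rem}
Setting $a_-=u_-=0$ and deleting their equations throughout Sections \ref{sec3} and \ref{sec4} proves Theorem \ref{T1} for the one-fluid model. For a fixed relaxation time this improves the smallness condition of \cite{CPSX} by one derivative at low frequencies and, if $c_+\neq1$, by one derivative on the field at high frequencies.
\end{rem}

The second theorem shows that no other pair $(s,\sigma)$ is possible.

\begin{thm}\label{T2}
Let $s>0$ and $\sigma\in\R$, and suppose that $s<s_c$ or $|s-\sigma|>\kappa$. For every $\varepsilon>0$ there are $T\in(0,\varepsilon)$ and a smooth solution of \eqref{EM} on $[0,T]\times\Omega$, with $n_\pm\ge1/2$ and $W$ compactly supported, such that
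\[
\|W(0)\|_{X^{s,\sigma}}<\varepsilon,\qquad \|W(T)\|_{X^{s,\sigma}}>1/\varepsilon .
\]
\end{thm}

Thus, for $s>0$, \emph{the problem is well posed near the equilibrium in $X^{s,\sigma}$ if and only if $s\ge s_c$ and $|s-\sigma|\le\kappa$}. For $s<s_c$ we adapt the mixing mechanism that Luo \cite{L} used for the incompressible Euler equations.

Theorem \ref{T1} also gives convergence to equilibrium without loss of regularity.

\begin{cor}\label{C1}
If $\Omega=\R^N$, the solution of Theorem \ref{T1} satisfies $\|W(t)\|_{\dot\B^s\times\dot\B^\tau}\to0$ as $t\to\infty$.
\end{cor}

\begin{rem}
The operator \eqref{star} is also bounded on weighted $\ell^2$ spaces, and the lower bounds of Section \ref{sec5} are bounds in homogeneous Sobolev norms. Hence both theorems hold in $H^s\times H^\sigma$, provided $s>s_c$ in Theorem \ref{T1}. We do not decide the case $s=s_c$, $|s-\sigma|\le\kappa$ in that scale, where ill-posedness is expected from \cite{BL}. We do not know whether the factor $1+T$ in (ii) is needed. For $N=2$, Theorem \ref{T1} includes planar flows, but two of the constructions for Theorem \ref{T2} use all three components of the vector fields.
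\end{rem}

Section \ref{sec2} introduces the function spaces and the dyadic estimates. Section \ref{sec3} contains the local theory. Theorem \ref{T1} and Corollary \ref{C1} are proved in Section \ref{sec4}, and Theorem \ref{T2} in Section \ref{sec5}. The dyadic estimates are proved in the Appendix.

\section{Littlewood-Paley theory and functional spaces}\label{sec2}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(\Omega)$. On a time interval $[0,T]$ we set
\[
\|f\|_\theta=\|f\|_{L^\theta_T(L^2)},\qquad |f|_\theta=\|f\|_{L^\theta_T(L^\infty)} .
\]
Constants in $\lesssim$ never depend on $T$ or on the dyadic index.

Let $\chi$ be smooth, radial and nonincreasing, with $\chi=1$ for $|\xi|\le3/4$ and $\chi=0$ for $|\xi|\ge4/3$. Put $\varphi(\xi)=\chi(\xi/2)-\chi(\xi)$. We treat two decompositions $(\Delta_q)_{q\in I}$ at the same time (see \cite{BCD}):
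\begin{itemize}
\item \emph{inhomogeneous:} $I=\{q\ge-1\}$, $\Delta_{-1}=\chi(D)$, and $\Delta_q=\varphi(2^{-q}D)$ for $q\ge0$;
\item \emph{homogeneous} (on $\R^N$ only): $I=\mathbb Z$ and $\Delta_q=\varphi(2^{-q}D)$.
\end{itemize}
Write $f_q=\Delta_qf$, $f_{<q}=\sum_{k<q}f_k$, $f^\ell=\chi(D)f$ and $f^h=f-f^\ell$. Bernstein's inequalities give $\|f_q\|_{L^\infty}\lesssim2^{qN/2}\|f_q\|$ and $\|\nabla f_q\|\lesssim2^q\|f_q\|$. The second one can be reversed for every block except the inhomogeneous $\Delta_{-1}$.

Let $w_q^t=2^{qt}$ for $q\ge0$ and $w^t_q=2^{qN/2}$ for $q<0$. Let $\nu_q=\min(1,2^{-q})$, so that $w_q^t\nu_q=w_q^{t-1}$. Define
\[
\|f\|_{\B^t}=\sum_{q\in I}w_q^t\|f_q\|,\qquad \|f\|_{\wL^\theta_T(\B^t)}=\sum_{q\in I}w_q^t\|f_q\|_\theta .
\]
The index $T$ is omitted if $T=\infty$. The inhomogeneous decomposition gives $B^t_{2,1}$ and its Chemin-Lerner spaces. The homogeneous one defines $\dot\B^t$, whose elements are required to satisfy $f=\sum_qf_q$.

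We work with sequences of block norms, in the spirit of frequency envelopes \cite{T}. Fix an integer $m\ge4$. For a nonnegative sequence $\beta=(\beta_k)_{k\in I}$ set
\begin{equation}\label{star}
\beta^*_q=\sum_{k\in I}\gamma_{k-q}\beta_k,\qquad \gamma_j=1+j\ \ (j\ge0),\qquad \gamma_j=2^{mj}\ \ (j<0).
\end{equation}
If $1\le t\le m-1$, then $w_q^t\gamma_{k-q}\le(1+|k-q|)2^{-|k-q|}w_k^t$. Hence $\beta\mapsto\beta^*$ is bounded on $\ell^1(w^t)$, uniformly in such $t$. Finally, let $\Tq f=\sum_{k\ge q-3}\|f_k\|$.

\begin{lem}\label{LP}
Let $f,g\in H^\infty$. For all $q\in I$,
\begin{equation}\label{prod}
\|\Delta_q(fg)\|\lesssim\|f\|_{L^\infty}\Tq g+\|g\|_{L^\infty}\Tq f .
\end{equation}
For $q\ge3$,
\begin{align}
\|[\Delta_q,f]g\|&\lesssim2^{-q}\|\nabla f\|_{L^\infty}\sum_{|k-q|\le2}\|g_k\|+\|g\|_{L^\infty}\Tq f,\label{comm}\\
\|\Delta_q(fg)-fg_q-gf_q\|&\lesssim2^{-q}\big(\|\nabla f\|_{L^\infty}\Tq g+\|\nabla g\|_{L^\infty}\Tq f\big).\label{para}
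\end{align}
If $\Phi$ is smooth on $[-\frac12,\frac12]$, $\Phi(0)=0$ and $\|f\|_{L^\infty}$ is small enough, then
\begin{equation}\label{compo}
\Tq\Phi(f)\lesssim\sum_k\gamma_{k-q}\|f_k\|\quad(q\in I),\qquad
\Tq\Phi(f)\lesssim\sum_k\gamma_{k-q}\nu_k\|\nabla f_k\|\quad(q\ge3).
\end{equation}
\end{lem}

We apply these estimates at each time and then use the inequalities of H\"older and Minkowski in $t$.

\section{Local existence and uniqueness}\label{sec3}

Let $h_\pm'(n)=p_\pm'(n)/n$. The evolution equations in \eqref{EM} can be written as
\begin{equation}\label{sys}
\D U+LU=K(U)F,\qquad \partial_tF+M(\nabla)F=J(U),\qquad \D=\partial_t+A(U,\nabla).
\end{equation}
The matrix $A(U,\xi)=\sum_jA_j(U)\xi_j$ and the operators $L$ and $K(U)$ are given, for each species, by
\[
\begin{pmatrix}u_\pm\cdot\xi&n_\pm\xi^\top\\ h_\pm'(n_\pm)\xi&(u_\pm\cdot\xi)I_3\end{pmatrix},\qquad
LU=\begin{pmatrix}0\\ u_\pm\pm u_\pm\times\bar B\end{pmatrix},\qquad
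K(U)F=\begin{pmatrix}0\\ \mp(E+u_\pm\times H)\end{pmatrix}.
\]
Also $M(\xi)F=(-\xi\times H,\xi\times E)$ and $J(U)=(n_+u_+-n_-u_-,0)$.

The matrix $M(\xi)$ is symmetric. We denote by $P_\iota(\xi)$, $\iota\in\{-1,0,1\}$, its spectral projection for the eigenvalue $\iota|\xi|$. In particular $P_0F$ consists of the components of $E$ and $H$ along $\xi$. The matrix $S=S(U)=\operatorname{diag}(h_+'(n_+),n_+I_3,h_-'(n_-),n_-I_3)$ makes each $SA_j$ symmetric. Therefore
\begin{equation}\label{sym}
\frac d{dt}\langle SV,V'\rangle=\langle S\D V,V'\rangle+\langle SV,\D V'\rangle+\Big\langle\Big(\partial_tS+\sum_j\partial_j(SA_j)\Big)V,V'\Big\rangle .
\end{equation}
The classical theory of symmetrizable hyperbolic systems \cite{K,M} gives the following.

\begin{prop}\label{local}
If $W_0\in H^\infty$ and $\inf n_{\pm0}>0$, then \eqref{sys} has a unique maximal solution $W\in\mathcal C^\infty([0,T^*);H^\infty)$. If $T^*<\infty$, then $\|W\|_{W^{1,\infty}}+\|1/n_\pm\|_{L^\infty}$ is unbounded on $[0,T^*)$. While $|U|\le1/2$, the speed of propagation is at most a constant $c_*$.
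\end{prop}

Taking the divergence of Maxwell's equations shows that \eqref{comp} is propagated. Uniqueness requires no derivative of the field.

\begin{lem}\label{uniq}
Let $W,W'$ solve \eqref{sys} on $[0,T]$, with $U,U'\in W^{1,\infty}_{t,x}$, $F,F'\in L^\infty_{t,x}$ and densities bounded away from zero. Let $\psi=\exp(-\sqrt{1+|x|^2})$ if $\Omega=\R^N$. Alternatively, let $\psi=1$ if $W-W'\in L^\infty_T(L^2)$. Then
\[
\|\psi(W-W')(t)\|\le C\mathrm e^{Ct}\|\psi(W-W')(0)\|,
\]
where $C$ depends only on the stated bounds.
\end{lem}

\begin{proof}
The difference $Z=(Z^U,Z^F)=W-W'$ satisfies $|\D Z^U|+|(\partial_t+M(\nabla))Z^F|\le C|Z|$ almost everywhere. Test the first equation with $\psi^2SZ^U$ and the second with $\psi^2Z^F$. For the second, which has constant coefficients, this is justified by mollification. Since $|\nabla\psi|\le\psi$, Gronwall's inequality gives the claim.
\end{proof}

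\section{Global well-posedness}\label{sec4}

Let $W$ be an $H^\infty$ solution of \eqref{EM} on $[0,T]$. We omit the index $\pm$ when a statement applies to both species. In either decomposition, put
\begin{gather*}
e_q=\|W_q\|_\infty,\qquad z_q=\|U_q\|_\infty,\\
d_q=\|u_q\|_2+\nu_q\|(\nabla a_q,E_q)\|_2+\nu_q^2\|\nabla H_q\|_2,\qquad y_q=e_q+d_q.
\end{gather*}
The only quantity that has to be small is
\[
\delta=\delta(T)=|W|_\infty+|\nabla U|_\infty+|u|_2+|\nabla a^\ell|_2 .
\]
It does not depend on the decomposition.

\begin{prop}\label{apriori}
There are $\delta_1\in(0,1/4]$ and $C_1$, depending only on $N,p_\pm,\bar B,m$, such that the following holds if $\delta\le\delta_1$. For all $q\in I$,
\begin{equation}\label{A1}
y_q\le C_1\big(\|W_q(0)\|+\sqrt\delta\,y_q^*\big).
\end{equation}
If $\kappa=1$, then also
\begin{align}
z_q&\le C_1\big(\|U_q(0)\|+\delta z_q^*+\nu_qe_q^*\big),\label{A2}\\
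\|F_q\|_\infty&\le C_1\big(\|F_q(0)\|+(1+T)\nu_qe^*_q\big).\label{A3}
\end{align}
\end{prop}

The proof occupies the next six lemmas, in all of which $\delta$ is small. The equations give $|\partial_tU|_\infty\lesssim\delta$. By Bernstein's inequality,
\begin{equation}\label{dk}
\|U_k\|_2+2^{-k}\|F_k\|_2\lesssim d_k\quad\text{for }k\ge0 .
\end{equation}

We use two forms of the system. With $b_\pm=h'_\pm(n_\pm)-c_\pm^2$, the first is
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\partial_ta_\pm+\dv u_\pm=-\dv Q_\pm,\\
&\partial_tu_\pm+c_\pm^2\nabla a_\pm+u_\pm\pm(E+u_\pm\times\bar B)=G_\pm,\\
&\partial_tE-\nabla\times H=u_+-u_-+Q_+-Q_-,\qquad\partial_tH+\nabla\times E=0,
\end{aligned}\right.
\end{equation}
where $Q_\pm=a_\pm u_\pm$ and $G_\pm=-u_\pm\cdot\nabla u_\pm-b_\pm\nabla a_\pm\mp u_\pm\times H$. The second, used for $q\ge3$, is
\begin{equation}\label{loc}
\D U_q+LU_q=K(U)F_q+R_q,\qquad\partial_tF_q+M(\nabla)F_q=\Delta_qJ(U),
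\end{equation}
where $R_q=-\sum_j[\Delta_q,A_j(U)]\partial_jU+[\Delta_q,K(U)]F$.

\begin{lem}\label{nonlin}
For $q\ge3$,
\begin{equation}\label{Rq}
\|R_q\|_2\lesssim\delta d_q^*,\qquad\|R_q\|_\infty\lesssim\delta(z_q^*+2^{-q}e_q^*).
\end{equation}
For all $q\in I$,
\begin{equation}\label{QG}
\|Q_q\|_2+\nu_q\|G_q\|_2\lesssim\delta y_q^*,\qquad \|\Delta_qJ(U)\|_\infty\lesssim e_q^* .
\end{equation}
\end{lem}

\begin{proof}
Up to constants, the entries of $A_j(U)$ and $K(U)$ are components of $U$ and $b$. By \eqref{comm}, each of the commutators that make up $R_q$ is bounded in $L^2$ at each time by
\[
C\delta\Big(\Tq U+\Tq b+2^{-q}\sum_{|k-q|\le2}\|H_k\|\Big).
\]
The $L^2_T$ bound in \eqref{Rq} follows from \eqref{dk} and the second estimate in \eqref{compo}. The $L^\infty_T$ bound follows from the first estimate in \eqref{compo}.

By \eqref{prod}, $\|\Delta_q(au)\|_2+\|\Delta_q(u\times H)\|_2\lesssim|W|_\infty d_q^*+|u|_2e_q^*$. The bound for $J$ follows from \eqref{prod} as well. It remains to treat $u\cdot\nabla u$ and $b\nabla a$.

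For $q\ge3$ their blocks equal $u\cdot\nabla u_q$ and $b\nabla a_q$ plus commutators estimated above. So they are $O(2^q\delta d_q^*)$ in $L^2_T(L^2)$.

For $q\le2$ we split the differentiated factor. Since $b\nabla a^h=\nabla(ba^h)-a^h\nabla b$, and similarly for $u\cdot\nabla u^h$,
\[
\|\Delta_q(b\nabla a^h)\|_2+\|\Delta_q(u\cdot\nabla u^h)\|_2\lesssim\delta\|U^h\|_2\lesssim\delta\sum_{k\ge0}d_k\lesssim\delta d_q^* .
\]
By \eqref{prod} and \eqref{compo},
\[
\|\Delta_q(b\nabla a^\ell)\|_2\lesssim|b|_\infty d_q^*+|\nabla a^\ell|_2e_q^*,\qquad
\|\Delta_q(u\cdot\nabla u^\ell)\|_2\lesssim(|u|_\infty+|\nabla u^\ell|_\infty)d_q^* .
\]
This proves \eqref{QG}.
\end{proof}

\begin{lem}\label{energy}
For all $q\in I$, $e_q+\|u_q\|_2\lesssim\|W_q(0)\|+\sqrt\delta\,y_q^*$.
\end{lem}

\begin{proof}
For $q\le2$ we use \eqref{lin}:
\begin{multline*}
\frac12\frac d{dt}\Big(\sum_\pm\big(c_\pm^2\|a_{\pm,q}\|^2+\|u_{\pm,q}\|^2\big)+\|F_q\|^2\Big)+\sum_\pm\|u_{\pm,q}\|^2\\
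=\sum_\pm\Big(\langle Q_{\pm,q},c_\pm^2\nabla a_{\pm,q}\pm E_q\rangle+\langle G_{\pm,q},u_{\pm,q}\rangle\Big).
\end{multline*}
By \eqref{QG}, the time integral of the right side is $O(\delta y_q^*d_q)$.

For $q\ge3$ we use \eqref{loc} and \eqref{sym}. Since $\Delta_q(nu)=nu_q+[\Delta_q,a]u$, the terms $\langle nu_q,E_q\rangle$ cancel, and
\begin{multline*}
\frac12\frac d{dt}\big(\langle SU_q,U_q\rangle+\|F_q\|^2\big)+\sum_\pm\langle n_\pm u_{\pm,q},u_{\pm,q}\rangle\\
\le C\Big(\delta\|U_q\|^2+\|R_q\|\|U_q\|+\|u\|_{L^\infty}\|u_q\|\|H_q\|+\|[\Delta_q,a]u\|\|E_q\|\Big).
\end{multline*}
The time integrals of the first three terms are $O(\delta d_q^2)$, $O(\delta d_q^*d_q)$ and $O(|u|_2d_qe_q)$. By \eqref{comm} and \eqref{dk}, that of the last term is at most
\[
C|\nabla a|_\infty\,d_q^*\,2^{-q}\|E_q\|_2+C|u|_2\,d_q^*\,e_q .
\]
All of these are $O(\delta(y_q^*)^2)$.
\end{proof}

The next lemma recovers the remaining dissipation from cross terms, as in \cite{UWK,XXK}.

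\begin{lem}\label{diss}
For all $q\in I$, $d_q\lesssim Y:=e_q+\|u_q\|_2+\|Q_q\|_2+\nu_q\|G_q\|_2$.
\end{lem}

\begin{proof}
Let $D_1=\nu_q\|(\nabla a_q,E_q)\|_2$, $D_2=\nu_q^2\|\nabla H_q\|_2$ and $\Xi_\pm=c_\pm^2\nabla a_{\pm,q}\pm E_q$. Gauss's law gives
\[
\sum_\pm c_\pm^{-2}\|\Xi_\pm\|^2=\sum_\pm\big(c_\pm^2\|\nabla a_{\pm,q}\|^2+c_\pm^{-2}\|E_q\|^2\big)+2\|a_{+,q}-a_{-,q}\|^2 .
\]
By \eqref{lin},
\[
\|\partial_tu_{\pm,q}+\Xi_\pm\|\lesssim\|u_q\|+\|G_q\|,\qquad \|\partial_t\Xi_\pm\|\lesssim\nu_q^{-2}(\|u_q\|+\|Q_q\|)+\|\nabla H_q\|.
\]
Integrate $\nu_q^2\frac d{dt}\langle u_{\pm,q},\Xi_\pm\rangle$ over $[0,T]$. The boundary terms are $O(e_q^2)$, and Young's inequality gives $D_1^2\lesssim Y^2+YD_2$. Next,
\[
\frac d{dt}\langle E_q,\nabla\times H_q\rangle=\|\nabla\times H_q\|^2-\|\nabla\times E_q\|^2+\langle(u_+-u_-+Q_+-Q_-)_q,\nabla\times H_q\rangle .
\]
Multiply by $\nu_q^4$ and integrate. As $\dv H=0$, we obtain $D_2\lesssim Y+D_1$. Hence $D_1+D_2\lesssim Y$.
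\end{proof}

Lemmas \ref{nonlin}--\ref{diss} prove \eqref{A1}. Estimates \eqref{A2} and \eqref{A3} are trivial for $q\le2$. So we now assume $\kappa=1$ and $q\ge3$. Both estimates rest on the following corrector.

\begin{lem}\label{corr}
Let $\Gamma(\zeta)$ be a real $8\times6$ matrix, smooth in $\zeta$ near $0\in\R^8$. There is a time-dependent linear operator $\Theta$ such that, for every $\Psi(t,x)$ with spatial spectrum in $2^q\operatorname{supp}\varphi$,
\begin{gather*}
\|\Theta\Psi\|\lesssim2^{-q}\|\Psi\|,\\
\|\D\Theta\Psi-\Gamma(U)(I-P_0(D))\Psi\|\lesssim2^{-q}\big(\|\Psi\|+\|(\partial_t+M(\nabla))\Psi\|\big).
\end{gather*}
\end{lem}

\begin{proof}
The eigenvalues of $A(0,\xi)$ are $0$, $\pm c_+|\xi|$ and $\pm c_-|\xi|$. Since $\kappa=1$, the symbol
\[
\theta(\zeta,\xi)=-i\sum_{\iota=\pm1}\big(A(\zeta,\xi)-\iota|\xi|\big)^{-1}\Gamma(\zeta)P_\iota(\xi)
\]
is smooth for $|\zeta|\le r_0$ and $\xi\ne0$, if $r_0$ is small. It is homogeneous of degree $-1$ in $\xi$, and $\theta(\zeta,-\xi)=\overline{\theta(\zeta,\xi)}$. It solves
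\begin{equation}\label{hom}
i(A\theta-\theta M)=\Gamma(I-P_0).
\end{equation}
Let $\tilde\varphi\in\mathcal C_c^\infty(\R^N\setminus\{0\})$ be real, even and equal to one on $\operatorname{supp}\varphi$. Let $k(\zeta,\cdot)$ be the inverse Fourier transform of $\tilde\varphi\,\theta(\zeta,\cdot)$. Define
\[
\Theta\Psi=\theta(U,D)\Psi=2^{-q}\int_{\R^N}k(U(t,x),x')\Psi(t,x-2^{-q}x')\,dx' .
\]
The function $\sup_{|\zeta|\le r_0}(|k|+|\partial_\zeta k|)$ is integrable. By Minkowski's inequality, $\theta(U,D)$ and $(\partial_\zeta\theta)(U,D)$ have norm $O(2^{-q})$ on such $\Psi$, on $\R^N$ and on $\T^N$. The chain rule gives the exact identity
\begin{multline*}
\D\Theta\Psi=\Theta(\partial_t+M(\nabla))\Psi+i(A\theta-\theta M)(U,D)\Psi\\
+\sum_{l=1}^8\Big(\partial_tU^l+\sum_j\partial_jU^lA_j(U)\Big)(\partial_{\zeta_l}\theta)(U,D)\Psi ,
\end{multline*}
where $U^l$ are the components of $U$. We conclude by \eqref{hom} and $|\nabla_{t,x}U|_\infty\lesssim\delta$.
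\end{proof}

The corrector does not remove the longitudinal part of the field. By the constraints, that part already gains a derivative:
\begin{equation}\label{long}
\|P_0(D)F_q\|\lesssim2^{-q}\|a_q\| .
\end{equation}

\begin{lem}
Estimate \eqref{A2} holds.
\end{lem}

\begin{proof}
Put $\rho=\delta z_q^*+2^{-q}e_q^*$, which is independent of $t\in[0,T]$. Take $\Gamma=K$ in Lemma \ref{corr} and set $V=U_q-\Theta F_q$. By \eqref{loc}, \eqref{Rq}, \eqref{QG} and \eqref{long},
\[
\|V-U_q\|+\|\D V+LV\|\lesssim\rho .
\]
The form $\langle SLV,V\rangle$ is the squared norm of the velocity components of $V$, with weights $n_\pm\ge3/4$. So \eqref{sym} gives
\begin{equation}\label{V1}
\frac d{dt}\langle SV,V\rangle+\|u_q\|^2\le C\big(\delta\|U_q\|^2+\rho\|U_q\|+\rho^2\big).
\end{equation}
Let $\mathcal I=2^{-2q}\sum_\pm\langle u_{\pm,q},\nabla a_{\pm,q}\rangle$. By \eqref{loc},
\[
\|\partial_tu_q+h'(n)\nabla a_q\|+\|\partial_ta_q+n\dv u_q\|\lesssim2^q(\delta\|U_q\|+\rho).
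\]
Hence, for some $c>0$,
\begin{equation}\label{V2}
\mathcal I'+c\|a_q\|^2\le C\big(\|u_q\|^2+\delta\|U_q\|^2+\rho\|U_q\|\big).
\end{equation}
Fix a small $\eta>0$ and put $\mathcal L=\langle SV,V\rangle+\eta\mathcal I$. Then
\[
c\|U_q\|^2-C\rho^2\le\mathcal L\le C(\|U_q\|^2+\rho^2).
\]
For $\delta$ small, \eqref{V1} and \eqref{V2} yield $\mathcal L'+c\mathcal L\le C\rho^2$, with a smaller $c>0$. Thus $\mathcal L(t)\le C(\|U_q(0)\|^2+\rho^2)$ on $[0,T]$, which is \eqref{A2}.
\end{proof}

\begin{lem}
Estimate \eqref{A3} holds.
\end{lem}

\begin{proof}
By \eqref{long} it suffices to bound $(I-P_0(D))F_q(t_1)$ for $t_1\le T$, and we may assume that this function is nonzero. Let $\Psi$ solve $(\partial_t+M(\nabla))\Psi=0$, with $\Psi(t_1)$ equal to that function normalized in $L^2$. Then $\|\Psi\|=1$ and $P_0(D)\Psi=0$ at all times, and
\[
\|(I-P_0(D))F_q(t_1)\|=\langle F_q(0),\Psi(0)\rangle+\int_0^{t_1}\langle\Delta_qJ(U),\Psi\rangle\,dt .
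\]
By \eqref{para}, $\|\Delta_qJ(U)-J'(U)U_q\|\lesssim2^{-q}e_q^*$. Take $\Gamma=S^{-1}(J')^\top$ in Lemma \ref{corr}. Using \eqref{sym}, we get
\begin{align*}
\langle J'(U)U_q,\Psi\rangle&=\langle SU_q,\D\Theta\Psi\rangle+O(2^{-q}e_q)\\
&=\frac d{dt}\langle SU_q,\Theta\Psi\rangle-\langle S\D U_q,\Theta\Psi\rangle+O(2^{-q}e_q).
\end{align*}
By \eqref{loc} and \eqref{Rq}, $\|\D U_q\|\lesssim e_q^*$. Also $\|\Theta\Psi\|\lesssim2^{-q}$. Integration in time gives \eqref{A3}.
\end{proof}

This completes the proof of Proposition \ref{apriori}.

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $m\ge s+2$. Decrease $\delta_1$ so that the operator $\mathcal M\beta=C_1\sqrt{\delta_1}\,\beta^*$ has norm at most $1/2$ on $\ell^1(w^t)$ for $1\le t\le m-1$. Then $\mathcal G=C_1\sum_{i\ge0}\mathcal M^i$ is a positive bounded operator on these spaces.

\smallskip\noindent\emph{Step 1. Smooth data.}
Let $W_0\in H^\infty$. Let $\omega$, $\omega^U$, $\omega^F$ be the sequences of $L^2$ norms of the blocks of $W_0$, $U_0$, $F_0$. If $\delta(T)\le\delta_1$, iterating Proposition \ref{apriori} gives
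\begin{equation}\label{env1}
y\le\mathcal G\omega .
\end{equation}
When $\kappa=1$ it also gives
\begin{equation}\label{env2}
z\le\mathcal G\big(\omega^U+\nu(\mathcal G\omega)^*\big),\qquad
\|F_q\|_\infty\le C_1\big(\omega^F_q+(1+T)\nu_q(\mathcal G\omega)_q^*\big).
\end{equation}
Sum \eqref{env1} with the weight $w^\tau$, and the two bounds in \eqref{env2} with the weights $w^s$ and $w^\sigma$. Since $s-1\le\tau$, and $\sigma-1\le\tau$ when $\sigma>s$, we obtain (i) and (ii) on $[0,T]$. Here $\|(n_+-n_-)_q\|_2\lesssim d_q$ follows from Gauss's law if $q<0$ and from \eqref{dk} if $q\ge0$. If $\kappa=0$, then $s=\sigma$ and \eqref{env1} suffices.

Apply this to the pair $(s_c,s_c-\kappa)$, with the homogeneous decomposition on $\R^N$ and the inhomogeneous one on $\T^N$. Bernstein's inequality gives
\[
\delta(T)\lesssim\sum_qw_q^{N/2}y_q+\sum_qw_q^{s_c}z_q\lesssim\mathcal E_0 .
\]
The function $\delta(T)$ is continuous and $\delta(0)\lesssim\mathcal E_0$. So if $\delta_0$ is small, then $\delta(T)\le\delta_1/2$ for all $T<T^*$. Now \eqref{env1}, with the inhomogeneous decomposition and the weight $w^3$, bounds $W$ in $B^3_{2,1}\subset W^{1,\infty}$ on $[0,T^*)$. By Proposition \ref{local}, $T^*=\infty$.

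\smallskip\noindent\emph{Step 2. General data.}
Let $W_0^k=\chi(2^{-k}D)W_0$ in the inhomogeneous case, and $W_0^k=(\chi(2^{-k}D)-\chi(2^kD))W_0$ in the homogeneous case. These data belong to $H^\infty$, satisfy \eqref{comp} and converge uniformly to $W_0$. Their block norms do not exceed those of $W_0$. Hence the global solutions $W^k$ all satisfy $\delta\le\delta_1$, and they satisfy \eqref{env1}--\eqref{env2} with the majorants of $W_0$.

By Lemma \ref{uniq}, $W^k$ converges in $\mathcal C([0,T];L^2_{\rm loc})$ for each $T$. The uniform bounds show that the limit $W$ solves \eqref{EM}. By Fatou's lemma it satisfies \eqref{env1}--\eqref{env2}, and so (i) and (ii) hold. The series $\sum_q\Delta_qW^k$ converges in $L^\infty$ uniformly in $k$, so $W=\sum_qW_q$.

By \eqref{lin}, \eqref{prod} and \eqref{compo}, $\|\partial_t\Delta_qW^k\|\le C_q$ uniformly in $k$ and $t$. Thus each $W_q$ is Lipschitz in time with values in $L^2$. Since the majorants are summable, $W\in\mathcal C([0,\infty);\B^s\times\B^\sigma)$. In particular $W$ and $\nabla U$ are continuous and bounded, and by \eqref{sys} so is $\partial_tU$. Lemma \ref{uniq} gives uniqueness.

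\smallskip\noindent\emph{Step 3. Continuity.}
Suppose that admissible data converge in $X^{s,\sigma}$. By Lemma \ref{uniq} with $\psi=1$, each block of the solutions converges in $\mathcal C([0,T];L^2)$. The majorants in \eqref{env1}--\eqref{env2} are bounded linear functions of $(\omega^U,\omega^F)$, so they converge in the corresponding weighted $\ell^1$ spaces. Their tails are therefore uniformly small, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Use the homogeneous decomposition. By (i), each function $t\mapsto\|W_q(t)\|$ belongs to $L^2(0,\infty)$. It is also uniformly Lipschitz, so it tends to zero. Dominated convergence in $q$, based on (i), finishes the proof.
\end{proof}

\section{Norm inflation}\label{sec5}

We construct the solutions on $\R^N$. Their data are supported in $\{|x|\le1\}$, they satisfy $|U|\le1/2$, and $T$ is small. By Proposition \ref{local} they remain supported in $\{|x|\le2\}$, so they are also solutions on $\T^N$.

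We use two interpolation facts, valid on both domains for $t>0$, $\lambda\ge1$ and any amplitude $\mathsf A>0$.
\begin{itemize}
\item[(a)] If $\|\nabla^jg\|\lesssim\lambda^j\mathsf A$ for $0\le j\le[t]+1$, then $\|g\|_{B^t_{2,1}}\lesssim\lambda^t\mathsf A$.
\item[(b)] If $\|\nabla^jg\|\lesssim\lambda^j\mathsf A$ for $j=0,2$ and $\|\nabla g\|\gtrsim\lambda\mathsf A$, then $\|g\|_{B^t_{2,1}}\gtrsim\|g\|_{\dot H^t}\gtrsim\lambda^t\mathsf A$.
\end{itemize}
For (b), interpolate $\dot H^1$ between $\dot H^t$ and $L^2$ if $t\ge1$, and between $\dot H^t$ and $\dot H^2$ if $t<1$.

Set $\|g\|_{(\lambda)}=\sum_{|\alpha|\le3}\lambda^{-|\alpha|}\|\partial^\alpha g\|$. All four constructions use one stability lemma.

\begin{lem}\label{stab}
There are $c_2,C_2>0$ with the following property. Let $1\le\Lambda\le\lambda$. Let $W^a=(U^a,F^a)$ be smooth and compactly supported on $[0,T]\times\R^N$, with $|U^a|\le1/4$ and
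\[
\sum_{1\le|\alpha|\le4}\lambda^{1-|\alpha|}|\partial^\alpha U^a|_\infty+\sum_{|\alpha|\le3}\lambda^{-|\alpha|}|\partial^\alpha F^a|_\infty\le\Lambda .
\]
Let $\mathcal R$ be the residual of $W^a$ in \eqref{sys}, let $W_0\in\mathcal C^\infty_c$, and put
\[
\eta=\|W_0-W^a(0)\|_{(\lambda)}+\int_0^T\|\mathcal R\|_{(\lambda)}\,dt .
\]
If $\mathrm e^{C_2\Lambda T}\eta\le c_2\Lambda\lambda^{-s_c}$, then the smooth solution with data $W_0$ exists on $[0,T]$, with $|U|\le1/2$ and $\|W-W^a\|_{(\lambda)}\le C_2\mathrm e^{C_2\Lambda T}\eta$.
\end{lem}

\begin{proof}
Let $Z=W-W^a$. Consider a time interval on which $\|Z\|_{(\lambda)}\le c\Lambda\lambda^{-s_c}$, with $c$ small. Sobolev's inequality gives $|Z|\le1/4$ and $|\nabla U|\lesssim\Lambda$. The continuity equations then give $|\partial_tS|\lesssim\Lambda$. We have
\begin{align*}
\D Z^U+LZ^U&=\big(A(U^a,\nabla)-A(U,\nabla)\big)U^a+K(U)Z^F+\big(K(U)-K(U^a)\big)F^a-\mathcal R^U,\\
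\partial_tZ^F+M(\nabla)Z^F&=J(U)-J(U^a)-\mathcal R^F .
\end{align*}
In the variable $\lambda x$, the norm $\|\cdot\|_{(\lambda)}$ is $\lambda^{-N/2}$ times the $H^3$ norm. In that variable, $Z$ is $O(\Lambda/\lambda)$ in $H^3$, and the gradient of $U^a$ is $O(\Lambda/\lambda)$ in $W^{3,\infty}$. By the usual product and commutator estimates in $H^3$, the right sides without $\mathcal R$ are $O(\Lambda\|Z\|_{(\lambda)})$ in $\|\cdot\|_{(\lambda)}$. The commutators $\lambda^{-|\alpha|}[\partial^\alpha,A_j(U)]\partial_jZ^U$, $|\alpha|\le3$, obey the same bound in $L^2$.

Now \eqref{sym} and Gronwall's inequality give $\|Z\|_{(\lambda)}\le C_2\mathrm e^{C_2\Lambda T}\eta$. For $c_2$ small this improves the assumed bound. A continuity argument and Proposition \ref{local} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In each case $\lambda\to\infty$ after all other parameters have been fixed.

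For the first two cases, fix a nonzero divergence-free $v\in\mathcal C_c^\infty(\R^N;\R^3)$. Let $(\mathsf e,\mathsf h)$ be the solution of the free Maxwell equations with data $(v,0)$, and put $\mathsf a(t)=\int_0^t\mathsf e\,dt'$. Then $\dv\mathsf a=0$. Fix $t_0>0$ with $\mathsf a(t_0)\ne0$, and take $T=t_0/\lambda$ and $\Lambda=\lambda$.

\smallskip\noindent\emph{Case 1: $s\ge s_c$ and $\sigma<s-1$.}
The norm of $U$ will inflate, so we may increase $\sigma$ and assume $\sigma>0$. Choose $\theta$ with $\max(\sigma+1,N/2)<\theta<s$, and put $\mu=\lambda^{N/2-\theta}$. Define $W^a$ by
\[
a_\pm=0,\qquad u_\pm=\mp\mu\,\mathsf a(\lambda t,\lambda x),\qquad F=\lambda\mu\,(\mathsf e,\mathsf h)(\lambda t,\lambda x),
\]
and let $W_0=W^a(0)$. Then \eqref{comp} holds, and $\|\mathcal R\|_{(\lambda)}\lesssim\lambda^{-N/2}(\mu+\lambda\mu^2)$. Hence $\eta=o(\mu\lambda^{-N/2})$ and Lemma \ref{stab} applies. By (a) and (b),
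\[
\|W_0\|_{X^{s,\sigma}}\lesssim\lambda^{\sigma+1-\theta}\to0,\qquad\|u_+(T)\|_{B^s_{2,1}}\gtrsim\lambda^{s-\theta}\to\infty .
\]

\smallskip\noindent\emph{Case 2: $s\ge s_c$ and $\sigma>s+1$.}
Choose $s<\theta<\sigma-1$ and put $\mu=\lambda^{N/2-\theta}$. Let $W^a=W_0$ have $u_+=\mu v(\lambda x)$ and all other components zero. The residual obeys the same bound as in Case 1. So Lemma \ref{stab} gives
\[
\|J(U)-(\mu v(\lambda x),0)\|_{(\lambda)}=o(\mu\lambda^{-N/2})\quad\text{on }[0,T].
\]
By Duhamel's formula for Maxwell's equations,
\[
\|E(T)-\mu\lambda^{-1}\mathsf a(t_0,\lambda x)\|_{(\lambda)}=o(\mu\lambda^{-1-N/2}).
\]
Therefore $\|W_0\|_{X^{s,\sigma}}\lesssim\lambda^{s-\theta}\to0$ and $\|E(T)\|_{B^\sigma_{2,1}}\gtrsim\lambda^{\sigma-1-\theta}\to\infty$.

\smallskip\noindent\emph{Case 3: $s\ge s_c$, $\kappa=0$ and $0<|s-\sigma|\le1$.}
Exchanging the species and changing the sign of $(E,B)$ if necessary, we assume $c_+=1$. We shall see that a uniform drift couples sound to light at leading order.

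Choose a unit vector $\zeta\in\R^3$ with $\zeta\times\bar B=0$, and a unit vector $\mathbf k\in\R^N$ with $\mathbf k\cdot\zeta=0$. Let $\bar W$ be the smooth solution with data $u_\pm=\varepsilon_1\chi(2x)\zeta$ and all other components zero. Fix $\varepsilon_1\in(0,1/20)$ so that these data have norm less than $\varepsilon/2$. If $T$ is small, then $|\bar U|\le1/8$. By finite speed of propagation, on $[0,T]\times\{|x|\le1/4\}$ this solution is
\[
a_\pm=0,\qquad u_\pm=\varepsilon_1\mathrm e^{-t}\zeta,\qquad F=0.
\]
In that region the linearized operator is $\mathcal P=\partial_t+\sum_j\mathbb A_j(t)\partial_j-\mathbb C(t)$, where
\[
\sum_j\mathbb A_j\xi_j=\operatorname{diag}\big(A(\bar U,\xi),M(\xi)\big),\qquad
\mathbb CZ=\big(-LZ^U+K(\bar U)Z^F,\ J'(\bar U)Z^U\big).
\]
The $\mathbb A_j$ are symmetric for the inner product $(\cdot|\cdot)$ on $\R^{14}$ defined by $S(0)\oplus I_6$. The matrix $\mathbb A=\sum_j\mathbf k_j\mathbb A_j$ is constant, because $\mathbf k\cdot\zeta=0$. Let $\Pi$ be the orthogonal projection onto $\ker(\mathbb A-1)$. Since $c_+=1$, this kernel contains both
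\[
r_U=(1,\mathbf k,0,0;\,0,0)\qquad\text{and}\qquad r_F=(0,0,0,0;\,\zeta,\mathbf k\times\zeta).
\]
Using $\zeta\times(\mathbf k\times\zeta)=\mathbf k$, we compute
\begin{equation}\label{couple}
(\mathbb C(0)r_F|r_U)=-\varepsilon_1,\qquad(\mathbb C(0)r_U|r_F)=\varepsilon_1 .
\end{equation}

Let $(r,r')=(r_F,r_U)$ if $\sigma<s$, and $(r,r')=(r_U,r_F)$ if $\sigma>s$. Fix a nonzero $\phi\in\mathcal C_c^\infty(|x|<1/8)$. Following the geometric optics method of Lax \cite{Lax}, let $Z_0=\Pi Z_0$ solve the linear symmetric hyperbolic system
\[
\Pi\mathcal PZ_0=0,\qquad Z_0(0)=\phi r .
\]
The $\mathbb A_j$ are block diagonal, so $(\mathbb A_jr|r')=0$. Thus at $t=0$ we have $(Z_0|r')=0$ and $\partial_t(Z_0|r')=\phi\,(\mathbb C(0)r|r')$, which is not identically zero by \eqref{couple}. We can therefore fix $T<\varepsilon$ so that $(Z_0(T)|r')\not\equiv0$ and $Z_0$ is supported in $\{|x|<1/4\}$ on $[0,T]$.

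Put $Z_1=-(\mathbb A-1)^{-1}(I-\Pi)\mathcal PZ_0$ and $\Upsilon=\lambda(\mathbf k\cdot x-t)$. Then
\[
Z=Z_0\cos\Upsilon+\lambda^{-1}Z_1\sin\Upsilon\qquad\text{satisfies}\qquad\mathcal PZ=\lambda^{-1}(\mathcal PZ_1)\sin\Upsilon .
\]
Choose $\theta>s_c-1/4$ strictly between $s$ and $\sigma$. Set $\mu=\lambda^{-\theta}$ and $W^a=\bar W+\mu Z$. As $\theta>7/4$,
\[
\|\mathcal R\|_{(\lambda)}\lesssim\mu/\lambda+\lambda\mu^2\lesssim\mu\lambda^{-3/4}.
\]

We choose data that satisfy \eqref{comp} exactly. Let $\Sigma=\mu\lambda^{-1}\phi\sin(\lambda\mathbf k\cdot x)$. The nonzero components of $W_0-\bar W(0)$ are
\begin{align*}
&E=\nabla\times(\Sigma\,\zeta\times\mathbf k),\quad H=\nabla\times(\Sigma\zeta)&&\text{if }\sigma<s,\\
&E=-\Sigma\mathbf k,\quad a_+=\mathbf k\cdot\nabla\Sigma,\quad u_+=(\mathbf k\cdot\nabla\Sigma)\mathbf k&&\text{if }\sigma>s.
\end{align*}
In both cases $\|W_0-W^a(0)\|_{(\lambda)}\lesssim\mu/\lambda$. By (a) and $\sigma\le s+1$,
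\[
\|W_0-\bar W(0)\|_{X^{s,\sigma}}\lesssim\lambda^{\min(s,\sigma)-\theta}\to0 .
\]
Lemma \ref{stab} applies with $\Lambda$ independent of $\lambda$, since $\eta\lambda^{s_c}\lesssim\lambda^{s_c-\theta-3/4}\to0$. It gives
\[
\|(W-\bar W|r')-\mu(Z_0|r')\cos\Upsilon\|_{(\lambda)}=o(\mu).
\]
The component $(W|r')$ is measured with regularity $\max(s,\sigma)$, and $\bar W$ does not depend on $\lambda$. By (b), $\|W(T)\|_{X^{s,\sigma}}\gtrsim\lambda^{\max(s,\sigma)-\theta}\to\infty$.

\smallskip\noindent\emph{Case 4: $0<s<s_c$.}
As in \cite{L}, a nearly two-dimensional vortex mixes the third component of the velocity. We run this flow at low Mach number, and so fast that friction and the field have no time to act. (A similar scaling removes the Coriolis force in \cite{FWW}.)

Let $(r,\vartheta)$ be polar coordinates in $(x_1,x_2)$, and let $z=\beta x_3$ with $0<\beta\le1$. Fix $f,\varpi\in\mathcal C_c^\infty((0,\infty)\times\R)$, functions of $(r,z)$ with $f\partial_r\varpi\not\equiv0$. Define
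\begin{gather*}
v(t,x)=\Big(r\varpi-\beta r\,\partial_z\big[f\sin(\vartheta-t\varpi)\big]\Big)\mathbf e_\vartheta+f\cos(\vartheta-t\varpi)\,\mathbf e_3,\\
\pi(x)=-\int_r^\infty r'\varpi(r',z)^2\,dr' .
\end{gather*}
If $N=2$, drop the dependence on $z$. Set $\mathsf m=\beta^{-1/2}$ if $N=3$, and $\mathsf m=1$ if $N=2$.

The functions $v,\pi$ are smooth and compactly supported in $x$, and $\dv v=0$. Without the terms containing a factor $\beta$, the pair $(v,\pi)$ solves the incompressible Euler equations. For $N=3$ the support has volume $O(1/\beta)$. So for any $t_0\geq1$,
\[
\|\partial_tv+v\cdot\nabla v+\nabla\pi\|_{H^3}\le C(t_0)\beta^{1/2}\quad\text{on }[0,t_0].
\]
Moreover, for $t_0$ large and with constants independent of $t_0$ and $\beta$,
\begin{equation}\label{mix}
\|v(0)\|_{H^3}\lesssim\mathsf m,\qquad\|\nabla^jv_3(t_0)\|\lesssim t_0^j\mathsf m\ \ (j=0,2),\qquad\|\nabla v_3(t_0)\|\gtrsim t_0\mathsf m .
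\end{equation}

Since $0<s<s_c$, we can fix $\alpha$ with $\max(0,s-N/2)<\alpha<s/s_c$. Let $\mu=\lambda^{-\alpha}$, so that $\mu\to0$ and $\mu\lambda\to\infty$. Let $T=t_0/(\mu\lambda)$. Define $W^a$ by
\[
a_\pm=\mu^2c_\pm^{-2}\pi(\lambda x),\qquad u_\pm=\mu v(\mu\lambda t,\lambda x),\qquad F=0 .
\]
Take the data $a_{\pm0}=0$, $u_{\pm0}=\mu v(0,\lambda x)$, $F_0=0$, which satisfy \eqref{comp}.

The residuals are $O(\mu^3\lambda)$ in the continuity equations and $O(\mu^3)$ in Maxwell's equations. In the momentum equations the residual is $\mu^2\lambda$ times the Euler residual of $(v,\pi)$, plus $O(\mu^4\lambda+\mu)$. Hence
\[
\eta\le\mu\lambda^{-N/2}\Big(C(t_0)\beta^{1/2}+C(t_0,\beta)\big(\mu+(\mu\lambda)^{-1}\big)\Big).
\]
We may take $\Lambda=C(t_0)\mu\lambda$, so $\Lambda T$ depends only on $t_0$. Given $t_0$, choose $\beta$ small and then $\lambda$ large. Lemma \ref{stab} yields a solution with
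\begin{equation}\label{close}
\|W-W^a\|_{(\lambda)}\le\mu\lambda^{-N/2}\quad\text{on }[0,T].
\end{equation}

On $[0,T]$ this solution is supported in a ball of radius $C(t_0,\beta)/(\mu\lambda)$. A sum of translates with disjoint supports is again a solution. We take
\[
n_0=\big\lceil t_0^{-s}\,\mathsf m^{-2}\lambda^{2\alpha+N-2s}\big\rceil
\]
translates. By the choice of $\alpha$, $n_0\to\infty$ and $n_0=o((\mu\lambda)^N)$, so they fit in the unit ball. Denote their sum by $\widetilde W$, and put
\[
\mathsf A=\sqrt{n_0}\,\mu\lambda^{-N/2}\mathsf m\approx t_0^{-s/2}\lambda^{-s}.
\]
By \eqref{mix} and \eqref{close}, we may apply (a) to $\widetilde W(0)$, and (b) to the third component of $\widetilde u_+(T)$ with $t_0\lambda$ in place of $\lambda$. Since $\widetilde F(0)=0$, we get for every $\sigma$
\[
\|\widetilde W(0)\|_{X^{s,\sigma}}\lesssim t_0^{-s/2},\qquad\|\widetilde W(T)\|_{X^{s,\sigma}}\gtrsim t_0^{s/2}.
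\]
The constants are independent of $t_0$, $\beta$ and $\lambda$. Taking $t_0$ large completes the proof.
\end{proof}

\section{Appendix}

We prove Lemma \ref{LP}. The arguments are the standard ones of Bony and Meyer (see \cite[Chapter 2]{BCD}), kept in blockwise form.

\begin{proof}[Proof of Lemma \ref{LP}]
Write $fg=\sum_k(f_{<k+1}g_k+f_kg_{<k})$. The $k$th term has spectrum in $\{|\xi|\le\frac{16}32^k\}$, so $\Delta_q$ annihilates it if $k<q-3$. This gives \eqref{prod}.

For $q\ge3$ put $f^-=f_{<q-3}$ and $f^+=f-f^-$, and likewise for $g$. Then
\[
\|f^+\|_{L^\infty}\lesssim2^{-q}\|\nabla f\|_{L^\infty},\qquad\|f^+\|\le\Tq f .
\]
Only the blocks $g_k$ with $|k-q|\le2$ contribute to $[\Delta_q,f^-]g$. The mean value theorem, applied in the convolution formula for $\Delta_q$, gives
\[
\|[\Delta_q,f^-]g\|\lesssim2^{-q}\|\nabla f\|_{L^\infty}\sum_{|k-q|\le2}\|g_k\|.
\]
Since $\Delta_q(f^-g^-)=0$, we have the identities
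\begin{align*}
[\Delta_q,f]g&=[\Delta_q,f^-]g+\Delta_q(f^+g)-f^+g_q,\\
\Delta_q(fg)-fg_q-gf_q&=[\Delta_q,f^-]g+[\Delta_q,g^-]f-f^+g_q-g^+f_q+\Delta_q(f^+g^+).
\end{align*}
They imply \eqref{comm} and \eqref{para}.

Finally, $\Phi(f)=\sum_k\Phi^k$, where
\[
\Phi^k=\Phi(f_{<k+1})-\Phi(f_{<k})=f_k\int_0^1\Phi'(f_{<k}+tf_k)\,dt .
\]
The chain rule and Bernstein's inequality give $\|\nabla^j\Phi^k\|\lesssim2^{kj}\|f_k\|$ for $j\le m+1$. Hence
\[
\|\Delta_l\Phi^k\|\lesssim\min(1,2^{m(k-l)})\|f_k\|.
\]
Summing over $l\ge q-3$ gives the first bound in \eqref{compo}.

For the second bound we have $l\ge0$. If $k\ge0$, use $\|f_k\|\lesssim\nu_k\|\nabla f_k\|$. If $k<0$, then $\|\nabla^{m+1}\Phi^k\|\lesssim2^{km}\|\nabla f_k\|$. For homogeneous blocks this is Bernstein's inequality. For the inhomogeneous block it follows from the chain rule, because $\Phi^{-1}=\Phi(f_{-1})$ (the superscript being the index $k=-1$). So $\|\Delta_l\Phi^k\|\lesssim2^{m(k-l)}\|\nabla f_k\|$, and we sum as before.
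\end{proof}

\end{document}
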